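\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}

\title{Upper Density of Monochromatic Squares of Infinite Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest $\rho$ such that each $2$-edge-coloured $K_\N$ contains a monochromatic square of an infinite path with upper density at least $\rho$. The value is $\rho\approx 0.49617$, slightly below the known upper bound of $1/2$. This answers a question of DeBiasio and McKenney.
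\end{abstract}

\section{Introduction}
The \emph{square} of a path is obtained by joining any two of its vertices at distance two. How much of a red-blue coloured complete graph can be covered by a monochromatic square of a path? For $K_n$ the answer is $(1/3+o(1))n$ vertices, by a theorem of Allen, Mergoni Cecchelli, Roberts and Skokan~\cite{AMRS}. Here we treat $K_\N$, where the size of a set $S\subseteq\N$, or of a graph with vertex set $S$, is measured by its \emph{upper density}
\[\bar d(S)=\limsup_{n\to\infty}\frac{|S\cap\{1,\dots,n\}|}{n}.\]

For ordinary paths this problem goes back to Erd\H{o}s and Galvin~\cite{EG}. It was solved by Corsten, DeBiasio, Lamaison and Lang~\cite{CDLL}, who showed that the optimal density is $(12+\sqrt8)/17$. Their method was extended to many bipartite graphs by Lamaison~\cite{Lam}, and to clique factors and odd cycle factors by Balogh and Lamaison~\cite{BL}.

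The square of the infinite path is connected and not bipartite, and less was known about it. DeBiasio and McKenney~\cite[Section 8.9]{DM} observed that a partition theorem of Elekes, Soukup, Soukup and Szentmikl\'ossy~\cite{ESSS} gives a monochromatic copy of upper density at least $1/4$, and asked for an improvement. In the other direction, colouring $ab$ red exactly when $a+b$ is even shows that one cannot guarantee more than $1/2$. The general bounds for locally finite graphs of Lamaison~\cite{Lam} and of Corsten, DeBiasio and McKenney~\cite{CDM} again give $1/4$ and $1/2$, and we know of no better ones.

We show that neither bound is the answer. Let
\[\varphi(z)=\frac{z\big(\sqrt{5+3z^2+z^3}-2-z\big)}{1-z^2},\qquad \eps_0=\max_{0\le z\le 1/2}\varphi(z),\qquad \rho=\frac{1+\eps_0}{2+3\eps_0}.\]
Numerically, $\eps_0\approx0.015679$ and $\rho\approx0.49617$.

\begin{theorem}\label{thm:upper}
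The edges of $K_\N$ can be $2$-coloured so that no monochromatic square of an infinite path has upper density greater than $\rho$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Whenever the edges of $K_\N$ are $2$-coloured, some monochromatic square of an infinite path has upper density at least $\rho$.
\end{theorem}

The strategy comes from~\cite{CDLL}. In an ordered reduced graph, K\"onig's theorem provides an obstruction for each colour at each scale. The red and blue obstructions must keep overtaking one another, and this leads to a linear recurrence which has no positive solution when the density is too small. Two further steps are needed for squares. We first show that a colouring which beats $1/2$ is governed by two bipartite graphs with a common side, where~\cite{CDLL} has one. We then find the best way for two such graphs to oscillate together, which is in opposite phase.

\section{Notation}
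Let $\N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. \emph{Almost all} means all but finitely many. A \emph{square path} is a finite or one-way infinite sequence $v_1v_2\dots$ of at least two distinct vertices. It is red if $v_iv_j$ is red whenever $1\le|i-j|\le2$, and likewise for blue. For sequences $(u_j)$ and $(w_j)$ we write
\[\bar u_j=u_{j-1}+u_j\qquad\text{and}\qquad\bar w_j=w_{j-1}+w_j.\]

The constant $\eps_0$ enters both proofs through the polynomial
\[D(z,s)=(1+z+s)^2-(1-s)(2-z-zs)=(1-z)s^2+2(2+z)s-(1-3z-z^2).\]
For $0<z\le1/2$, its larger root in $s$ is $\varphi(z)(1+1/z)$. At $z=1/7$ the square root in $\varphi$ exceeds $9/4$, and hence $\eps_0>\frac7{48}\big(\frac94-\frac{15}7\big)=\frac1{64}$. In particular, $\rho<1/2$.

\section{Upper bound}
We construct the colouring for Theorem~\ref{thm:upper} on an abstract vertex set and order the vertices afterwards. Choose $z\in(0,1/2]$ with $\varphi(z)=\eps_0$ and put $s=\eps_0(1+1/z)$. Then $D(z,s)=0$, so $0<s<1$. For $j\in\Z$ let
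\[u_j=z^{-j},\quad w_j=\frac{1-s}{1+z+s}\,z^{-j},\quad \tau_j=\eps_0(\bar u_{j+1}+\bar w_j),\quad\sigma_j=\eps_0(\bar u_{j+1}+\bar w_{j+1}).\]
We have $\tau_j<\sigma_j<\tau_{j+1}$. The definition of $w_j$ and the equation $D(z,s)=0$ give
\begin{equation}\label{eq:geom}
u_j=\sigma_j+\bar w_j\qquad\text{and}\qquad 2w_j=\tau_j+\bar u_j+w_{j-1}.
\end{equation}

Let $X,Y_0,Y_1$ be disjoint copies of $\N$. In this section, subscripts of $Y$ and $y$ are read modulo $2$. Write $X[a]$ for the first $\lfloor a\rfloor$ elements of $X$, and define $Y_i[a]$ in the same way. Edges inside $X$ and edges between $Y_0$ and $Y_1$ are red. Edges inside $Y_0$ or $Y_1$ are blue. An edge between $X$ and $Y_i$ is red if it joins $X[u_j]$ to $Y_i\sm Y_i[2w_{j-1}]$ for some $j\equiv i\pmod2$, and blue otherwise.

For a non-negative vector $\vv=(x,y_0,y_1)$, let $|\vv|=x+y_0+y_1$ and $S(\vv)=X[x]\cup Y_0[y_0]\cup Y_1[y_1]$. Put
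\begin{align*}
\alpha_j(\vv)&=x+\bar u_{j+1}+(y_j-2w_{j+1})_++(y_{j+1}-2w_{j+2})_+,\\
\beta_j(\vv)&=y_j+w_{j-1}+(x-u_j)_+.
\end{align*}

\begin{claim}\label{cla:count}
For all $j$ and $\vv$, a red infinite square path has at most $\alpha_j(\vv)+2$ vertices in $S(\vv)$, and a blue one has at most $\max\{\beta_j(\vv),\beta_{j+1}(\vv)\}+1$.
\end{claim}

The ordering is described by the vectors $\va_j$ and $\vb_j$ in the following table. The last row repeats the first with $j+1$ in place of $j$.
\[\begin{array}{c|ccc}
&x&y_j&y_{j+1}\\\hline
\va_j&\tau_j+\bar w_j&\tau_j+\bar u_{j+1}+w_j&\tau_j+\bar u_{j+1}+w_{j-1}\\
\vb_j&\sigma_j+\bar w_{j+1}&\sigma_j+\bar u_{j+1}+w_j&\sigma_j+\bar u_{j+1}+w_{j+1}\\
\va_{j+1}&\tau_{j+1}+\bar w_{j+1}&\tau_{j+1}+\bar u_{j+2}+w_j&\tau_{j+1}+\bar u_{j+2}+w_{j+1}
\end{array}\]

\begin{claim}\label{cla:segments}
On the segment from $\va_j$ to $\vb_j$, the functions $\alpha_j,\beta_j,\beta_{j+1}$ are at most $\rho|\vv|$. On the segment from $\vb_j$ to $\va_{j+1}$, the same holds for $\alpha_j,\beta_{j+1},\beta_{j+2}$.
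\end{claim}

The two claims imply Theorem~\ref{thm:upper}. Indeed, let $\vv$ move along the polygonal line $\dots\va_j\vb_j\va_{j+1}\dots$, on which every coordinate increases from $0$ to $\infty$. Number the vertices in the order in which they enter $S(\vv)$, breaking ties arbitrarily. The set of the first $n$ vertices differs in $O(1)$ elements from $S(\vv)$, where $|\vv|=n$. It therefore contains at most $\rho n+O(1)$ vertices of any monochromatic infinite square path.

\begin{proof}[Proof of Claim~\ref{cla:count}]
On a red square path, vertices of the same $Y_i$ are at least three positions apart. So one of the two successors of any vertex of $Y_j$ lies in $X$, and different vertices of $Y_j$ have disjoint pairs of successors. Every red neighbour in $X$ of a vertex of $Y_j[2w_{j+1}]$ lies in $X[u_j]$. Hence the path has at most $u_j$ vertices in $Y_j[2w_{j+1}]$. Applying this to $j$ and $j+1$ gives the first bound.

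On a blue square path, vertices of $X$ are at least three positions apart. So consecutive vertices outside $X$ are joined in blue, and they all lie in the same $Y_i$. Let $j\equiv i\pmod 2$. Every vertex of $X[u_j]$ on the path is followed by two vertices of $Y_j[2w_{j-1}]$, and these pairs are disjoint. Hence the path has at most $w_{j-1}$ vertices in $X[u_j]$, and at most $\beta_j(\vv)+1$ in $S(\vv)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:segments}]
The functions are convex, so we only need to consider the endpoints. Comparing the table with~\eqref{eq:geom}, we see that all positive parts which occur are zero, with two exceptions. These are
\[x-u_j=\bar w_{j+1}-\bar w_j\ \text{ in }\beta_j(\vb_j)\qquad\text{and}\qquad y_j-2w_{j+1}=\bar u_{j+2}-\bar u_{j+1}\ \text{ in }\alpha_j(\va_{j+1}).\]
It follows that each function in question equals $\tau_j+\bar u_{j+1}+\bar w_j$ at $\va_j$, equals $\sigma_j+\bar u_{j+1}+\bar w_{j+1}$ at $\vb_j$, and equals $\tau_{j+1}+\bar u_{j+2}+\bar w_{j+1}$ at $\va_{j+1}$. Since $|\va_j|=(2+3\eps_0)(\bar u_{j+1}+\bar w_j)$ and $|\vb_j|=(2+3\eps_0)(\bar u_{j+1}+\bar w_{j+1})$, each of these values is $\rho|\vv|$.
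\end{proof}

\section{Lower bound}
To prove Theorem~\ref{thm:lower}, we turn a colouring without dense square paths into a numerical object. Informally, $t_k$ below is a scale. The numbers $r_k^\pm$ are the sizes of two sets which obstruct red at that scale, and $b_k^\pm$ play the same role for blue.

\begin{definition}[Profile]
Let $t_k>0$, $0\le r_k^-\le r_k^+$ and $0\le b_k^-\le b_k^+$, for $k\in[K]$, be five non-decreasing sequences. Put
\[T_k=t_k+\min\{b_k^-,\,r_k^-+r_k^+\},\qquad U_k=t_k+b_k^-+b_k^+,\qquad W_k=T_k+r_k^-+r_k^+.\]
The sequences form an \emph{$\eps$-profile} if the following hold.
\begin{enumerate}[(P1)]
\item $r^-_{k+1}\le r_k^+$ and $b^-_{k+1}\le b_k^+$ for all $k<K$.
\item $t_k\ge\eps\,(r^-_{k+1}+r^+_{k+1}+b^-_{k+1}+b^+_{k+1})$ for all $k<K$.
\item For all $k,l$, we have $r_l^+\ge U_k$ or $2b_k^-\ge W_l$.
\item For all $k,l$, we have $r_l^-\ge U_k$ or $2b_k^+\ge W_l$.
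\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:long}
Suppose that some $2$-edge-coloured $K_\N$ has no monochromatic infinite square path of upper density at least $\rho$. Then there is $\eps\in(\eps_0,1)$ such that, for every $L\in\N$, some $\eps$-profile has $t_K\ge Lt_1$.
\end{lemma}

\begin{lemma}\label{lem:short}
For each $\eps\in(\eps_0,1)$, the ratio $t_K/t_1$ is bounded over all $\eps$-profiles.
\end{lemma}

Theorem~\ref{thm:lower} follows at once from these lemmas. We prove Lemma~\ref{lem:long} in Sections~\ref{sec:sets} and~\ref{sec:profiles}, where a colouring as in its statement is fixed. Lemma~\ref{lem:short} is proved in Sections~\ref{sec:walk} and~\ref{sec:rec}.

\subsection{From colourings to three sets}\label{sec:sets}
Our aim is to find three sets which behave like those in the construction. As in~\cite{ESSS,CDM}, we use ultrafilters to make connections through large vertices. Every definition and claim up to Claim~\ref{cla:two} also applies with the colours exchanged.

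All ultrafilters are non-principal ultrafilters on $\N$; every infinite set belongs to one. For a vertex $v$ and ultrafilters $p,q$, we call $vq$ red if the red neighbourhood of $v$ belongs to $q$. We call $pq$ red if $\{v: vq\text{ is red}\}\in p$, and we call $p$ red if $pp$ is red. Each of these objects is either red or blue, but $pq$ and $qp$ may have different colours.

A \emph{template} is a finite sequence of vertices and ultrafilters in which no vertex is repeated. It is \emph{red} if its entries can be linearly ordered, with vertices before ultrafilters, so that $ab$ is red whenever $a\preceq b$ occur one or two positions apart.

A red template yields a red square path. To see this, replace the occurrences of ultrafilters by new vertices one at a time, in increasing order under $\preceq$. When we reach an occurrence of $p$, the vertices which keep the template red form a finite intersection of members of $p$. We may also insist that the new vertex lies in any prescribed member of $p$, and in particular that it is arbitrarily large.

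Let $p,p'$ be red. A red square path $v_1\dots v_k$ \emph{leads from $p$ to $p'$} if $v_1p$, $v_2p$, $v_{k-1}p'$ and $v_kp'$ are red. If $p=p'$, it is a \emph{loop at $p$}. A red template $pp\dots p'p'$ yields a square path from $p$ to $p'$. If $P$ leads to $p$ and a disjoint $P'$ leads from $p$, then the template $P\,pp\,P'$ joins them using two arbitrarily large vertices.

Write $p\sim p'$ if for every $m$ some red square path from $p$ to $p'$ avoids $[m]$. This is an equivalence relation on red ultrafilters, and we call its classes \emph{red classes}. For a class $E$ and $p\in E$, let $V(E)$ be the set of vertices $v$ such that, for every $m$, some loop at $p$ contains $v$ and no other element of $[m]$. By joining paths we see that $V(E)$ does not depend on $p$.

\begin{claim}\label{cla:basic}
Let $E$ be a red class and $p\in E$.
\begin{enumerate}[(i)]
\item If $p'$ and $pp'$ are red, then $p'\in E$.
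\item If $vp$ is red, then $v\in V(E)$. In particular, $V(E)\in p$.
\item Let $q_1\not\sim q_2$ be blue, and let $pq_1$ and $pq_2$ be red. Then $V(E)$ contains every $v$ for which $vq_1$ and $vq_2$ are red. Moreover, $E$ contains every red $p'$ for which $p'q_1$ and at least one of $p'q_2$, $q_2p'$ are red.
\item There are $c<\rho$ and $m$ such that every loop at $p$ avoiding $[m]$ has at most $cn$ vertices in $[n]$, for all $n$. In particular, $|V(E)\cap[n]|\le cn+m$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i) and (ii), use the templates $ppp'p'$ and $ppvpp$. In (iii), both $q_1q_2$ and $q_2q_1$ are red by (i), and there are infinitely many $v$ with $vq_1,vq_2$ red. For each such $v$ the template $pp\,q_1q_2\,v\,q_1q_2\,p'p'$ is red, under one of the orders $p,p',q_2,q_1$ and $p,q_2,p',q_1$. This gives the second statement, and taking $p'=p$ gives the first.

If (iv) fails, we can successively choose and join loops at $p$ so that the $j$th avoids $[j]$ and all earlier vertices, and has more than $(\rho-\frac1{j+2})n_j$ vertices in some $[n_j]$. The resulting square path has upper density at least $\rho$, a contradiction. Finally, every finite subset of $V(E)\sm[m]$ lies on one loop at $p$ avoiding $[m]$.
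\end{proof}

Since $\rho<1/2$, part (iv) shows that
\begin{equation}\label{eq:miss}
\N\sm(V(E)\cup V(E'))\text{ is infinite for any two classes $E,E'$, of any colours.}
\end{equation}

\begin{claim}\label{cla:two}
There are at most two blue classes.
\end{claim}
\begin{proof}
Suppose that $q_1,q_2,q_3$ are blue and pairwise inequivalent, so that $q_iq_j$ is red for $i\ne j$. Let $Z$ be the set of $v$ such that $vq_i$ is red for at least two values of $i$. Some red infinite square path covers $Z$. Indeed, repeatedly extend a finite path by the template $q_1q_2q_3\,q_1q_2q_3\,q_1q_2q_3$, with a suitable one of the middle three terms replaced by the least unused element of $Z$, if there is one. Here each $q_i$ is replaced by a vertex $v$ with $vq_j$ red for both $j\neq i$. Thus $\bar d(Z)<1/2$, and $\N\sm(Z\cup V(E))$ is infinite for every class $E$.

Let $Z_{ij}$ be the set of $v$ with $vq_i$ and $vq_j$ blue. The three sets $Z_{ij}$ cover $\N\sm Z$. Each is infinite, as we see by taking $E$ to be the class of the remaining $q_k$. Choose ultrafilters $p_{ij}\ni Z_{ij}$. They are red, since a blue $p_{ij}$ would be equivalent to both $q_i$ and $q_j$. If all three lie in one class $E$, then some $Z_{ij}\sm V(E)$ is infinite, and we choose $p_{ij}$ again so that it contains this set. Hence we may assume that $p_{12}$ is equivalent to neither $p_{13}$ nor $p_{23}$.

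If $p_{13}\not\sim p_{23}$, then the template $q_1q_1\,p_{13}\,p_{12}\,p_{23}\,q_2q_2$ is blue. If $p_{13}\sim p_{23}$, then by~\eqref{eq:miss} there are infinitely many $v$ with all three $vp_{ij}$ blue. For each of them the template $q_1q_1\,p_{13}\,p_{12}\,v\,p_{23}\,p_{12}\,q_2q_2$ is blue. In both templates the $p_{ij}$ are ordered before $q_1,q_2$. Either way $q_1\sim q_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:structure}
After possibly exchanging the colours, there are a red class $E$, blue classes $F_1\ne F_2$ and infinite sets $X,Y_1,Y_2$ with the following properties, where $R=V(E)$ and $B_i=V(F_i)$.
\begin{enumerate}[(a)]
\item $X=\N\sm(B_1\cup B_2)$ and $Y_2=\N\sm(R\cup B_1)$.
\item Either $Y_1=\N\sm(R\cup B_2)$ \emph{(type I)}, or $Y_1=\N\sm(R\cup V(E'))$ for a red class $E'\ne E$ \emph{(type II)}.
\item Every ultrafilter containing $X$ lies in $E$, and every ultrafilter containing $Y_i$ lies in $F_i$.
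\end{enumerate}
\end{lemma}
\begin{proof}
By Claim~\ref{cla:basic}(ii), an ultrafilter containing a set disjoint from $V(E)$ does not lie in $E$. So~\eqref{eq:miss} shows that there are at least three classes. If there are exactly three, we may assume that one is red and two are blue, and the sets of type I are as required.

Otherwise there are two red classes $E,E'$ and two blue classes $F_1,F_2$. Define $X$ as in (a). Any ultrafilter $p\ni X$ is red, and $pq$ is red for all blue $q$. By Claim~\ref{cla:basic}(iii), all such $p$ lie in one class, say $E$. Symmetrically, all ultrafilters containing $Y_1=\N\sm(V(E)\cup V(E'))$ lie in one blue class, say $F_1$. Every ultrafilter containing $Y_2=\N\sm(R\cup B_1)$ lies in $E'$ or $F_2$.

Suppose that $Y_2$ belongs to some $p'\in E'$ and to some $q_2\in F_2$. Take $p\ni X$ and $q_1\ni Y_1$. Then $pq_1,pq_2,p'q_1$ are red and $q_1p,q_1p',q_2p$ are blue. By Claim~\ref{cla:basic}(iii), we get $p'\sim p$ if $p'q_2$ is red, and $q_2\sim q_1$ if $p'q_2$ is blue. Both are impossible. So only one of $E',F_2$ occurs, and by the symmetry between the colours we may assume it is $F_2$.
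\end{proof}

Fix ultrafilters $p\ni X$ and $q_i\ni Y_i$, and in type II fix $p'\in E'$. By (c), the sets $X,Y_1,Y_2$ have pairwise finite intersections and $X\sm R$ is finite. We need three more consequences.
\begin{itemize}
\item Each $x\in X$ has finitely many blue neighbours in $Y_i$. Otherwise $xq$ is blue for some $q\in F_i$, and $x\in B_i$.
\item For almost all $y\in Y_i$, the pair $yq_{3-i}$ is red and $yq_i$ is blue. If the first statement failed, an ultrafilter containing the exceptions would lie in $F_i$ by (c) and in $F_{3-i}$ by Claim~\ref{cla:basic}(i). The second follows from the first by Claim~\ref{cla:basic}(iii), as $y\notin R$.
\item In type II, $xp'$ is blue for almost all $x\in X$, again by (c) and Claim~\ref{cla:basic}(i).
\end{itemize}
Apart from finitely many vertices, a blue $K_4$ with two vertices in each $Y_i$ thus contains a square path from $q_1$ to $q_2$. As $q_1\not\sim q_2$, some finite set meets all such cliques.

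Choose $m_0$ so that $[m_0]$ contains this finite set, the pairwise intersections of $X,Y_1,Y_2$, the set $X\sm R$, and the exceptions in the last two items. Choose $c\in(1/3,\rho)$ and enlarge $m_0$ so that Claim~\ref{cla:basic}(iv) holds with $c,m_0$ for $p,q_1,q_2$, and in type II for $p'$.

\begin{claim}\label{cla:tiles}
The vertices of each of the following configurations in $\N\sm[m_0]$ lie on a loop whose other vertices can be taken arbitrarily large. The loop is at $p$ in (T1) and (T2), at $q_i$ in (T3), and at $q_1$ in (T4).
\begin{enumerate}[(T1)]
\item An ordinary red path $v_0v_1\dots v_{2h}$ in $X\cup Y_i$ with $v_0,v_{2h}\in X$.
\item A red $K_{h+1,h,h}$ with parts in $X,Y_1,Y_2$, respectively.
\item A blue $K_{2h+2}$ in $Y_i$, together with $h$ vertices of $X$ joined to all of it in blue.
\item In type II, a blue $K_{h+1,h}$ with parts in $Y_1,X$, respectively.
\end{enumerate}
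\end{claim}
\begin{proof}
In (T3), arrange the vertices in the pattern $yyx\,yyx\dots yy$. For (T1), (T2) and (T4), use the templates
\begin{gather*}
pp\,q_iq_{3-i}\ v_0v_1q_{3-i}\ v_2v_3q_{3-i}\ \dots\ v_{2h-2}v_{2h-1}q_{3-i}\ v_{2h}\,q_iq_{3-i}\,pp,\\
pp\,q_1q_2\ x_0y_1y_1'\ x_1y_2y_2'\ \dots\ x_{h-1}y_hy_h'\ x_h\,q_1q_2\,pp,\\
q_1q_1\,pp'\ y_0x_1p'\ y_1x_2p'\ \dots\ y_{h-1}x_hp'\ y_h\,pp'\,q_1q_1,
\end{gather*}
where $x_a\in X$, $y_a\in Y_1$ and $y_a'\in Y_2$. The least ultrafilter in the order is $p$ in the first two templates and $q_1$ in the third.
\end{proof}

\subsection{From three sets to profiles}\label{sec:profiles}
We now prove Lemma~\ref{lem:long}. The combination of an ordered regular partition with K\"onig's theorem is taken from~\cite{CDLL}, and a weighted form of it appears in~\cite{Lam}. Splitting the vertices into monochromatic cliques is an idea from~\cite{BL}.

A pair $(C,C')$ of disjoint vertex sets is \emph{$\delta$-regular} if passing to subsets of relative size at least $\delta$ changes the edge density between them by at most $\delta$. In a $2$-coloured complete graph, a pair is $\delta$-regular in red exactly when it is $\delta$-regular in blue.

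\begin{lemma}[Regularity Lemma~\cite{KS,Sz}]\label{lem:reg}
Given $\delta>0$ and $\ell\in\N$, there is $M$ with the following property. If the vertices of a graph of order $N\ge M$ are divided into at most $\ell$ parts, then all but at most $\delta N$ of them can be partitioned into $m\le M$ clusters of equal size, each inside one part, so that at most $\delta m^2$ pairs of clusters are not $\delta$-regular.
\end{lemma}

We use three other standard facts. By K\"onig's theorem, a bipartite graph with a side $A$ has a matching which misses exactly $\max_{I\subseteq A}(|I|-|\Gamma(I)|)$ vertices of $A$, where $\Gamma$ denotes the neighbourhood. A $K_{2,2}$-free bipartite graph with sides of size $\omega$ has at most $2\omega^{3/2}$ edges~\cite{KST}. Finally, for fixed $k,h$ and $\eta>0$ and large $n$, a $k$-partite $k$-uniform hypergraph with parts of size $n$ and at least $\eta n^k$ edges contains a complete $k$-partite one with parts of size $h$~\cite{Erd}.

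\begin{proof}[Proof of Lemma~\ref{lem:long}]
Since $1/3<c<\rho$, we can fix $\eps\in(\eps_0,1)$ with $\eps(3c-1)<1-2c$. Given $L$, choose a large multiple $h$ of $L$, and put $\gamma=1/h$ and $\delta=\gamma^2$. Obtain $M$ from Lemma~\ref{lem:reg} with $\ell=4h$, and let $\omega$ be large in terms of $h$ and $M$. Fix a set $X_0\subseteq X\sm[m_0]$ of size $4\omega$. Choose $m_1\ge\max X_0$ so that all edges from $X_0$ to $(Y_1\cup Y_2)\sm[m_1]$ are red. Finally, let $N$ be a sufficiently large multiple of $h$, and put $\Omega=[N]\sm[m_1]$. The implied constants in this proof are absolute.

Let $Y_i'$ be the union of a maximal family of disjoint blue copies of $K_\omega$ in $Y_i\cap\Omega$. The rest of $Y_i\cap\Omega$ splits into fewer than $\omega$ ordinary red paths, because the first vertices of the paths in a smallest such partition form a blue clique. There is no blue $K_{2,2}$ between a clique of $Y_1'$ and a clique of $Y_2'$. So at most $2N^2/\sqrt\omega$ edges between $Y_1'$ and $Y_2'$ are blue.

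Divide $[N]$ into $h$ intervals of length $\gamma N$, and divide each interval according to membership of $X\cap\Omega$, $Y_1'$, $Y_2'$ or none of these. Apply Lemma~\ref{lem:reg} to this partition. Join two clusters if they form a $\delta$-regular pair, and give that edge the majority colour of the pair. For a set $\cI$ of clusters, let $\|\cI\|$ be the size of their union. If $\cI$ consists of clusters in $X$, let $\Gamma_i(\cI)$ be its blue neighbourhood among the clusters in $Y_i'$. If $\cJ$ consists of clusters in $Y_i'$, let $\Gamma(\cJ)$ be its red neighbourhood among the clusters in $X$. Clusters in $X$ always means clusters in $X\cap\Omega$.

Put $\lambda_2=1/2$. Put $\lambda_1=1/2$ in type I and $\lambda_1=1$ in type II. For each multiple $n\le N$ of $\gamma N$ and each $i\in\{1,2\}$, choose
\begin{align*}
&\text{a set $\cI_i$ of clusters in $X\cap[n]$ maximising }\|\cI_i\|-b_i,&&\text{where }b_i=\lambda_i\|\Gamma_i(\cI_i)\|,\\
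&\text{a set $\cJ_i$ of clusters in $Y_i'\cap[n]$ maximising }\|\cJ_i\|-r_i,&&\text{where }r_i=\|\Gamma(\cJ_i)\|.
\end{align*}
The functions being maximised are supermodular. Hence the union of a maximiser for $n$ and a maximiser for $n'>n$ is a maximiser for $n'$. We may therefore choose all four sets to increase with $n$.

\begin{claim}\label{cla:cover}
For each such $n$ and $i$,
\begin{align}
|(R\cup Y_1\cup Y_2)\cap[n]|-\|\cJ_1\|-\|\cJ_2\|+r_1+r_2&\le cn+O(\gamma N),\label{eq:red}\\
|(B_i\cup X)\cap[n]|-\|\cI_i\|+b_i&\le cn+O(\gamma N).\label{eq:blue}
\end{align}
\end{claim}
\begin{proof}
For each $i$, K\"onig's theorem gives a red matching of the clusters in $Y_i'\cap[n]$ into the clusters in $X$ which misses clusters of total size $\|\cJ_i\|-r_i$. Suppose that a cluster $C\subseteq X$ is used by both matchings, with partners $C_1$ and $C_2$. Take any subsets of $C,C_1,C_2$ of size at least $\gamma|C|$. By regularity they span at least $\gamma^3|C|^3/32$ red paths $yxy'$ with $y\in C_1$, $x\in C$ and $y'\in C_2$. Since $|C|\ge N/(2M)$ and $\omega$ is large, $yy'$ is red in at least half of these paths. So the subsets contain a copy of (T2). Removing such copies greedily, we cover all but $2\gamma|C|$ vertices of each of $C_1$ and $C_2$. If $C$ has just one partner, we do the same with red copies of $K_{h+1,h}$, which are spanned by paths as in (T1).

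Next consider the red paths which partition $(Y_i\cap\Omega)\sm Y_i'$. Delete an end vertex from each path of even order, and attach unused vertices of $X_0$ to both ends of every path. This gives further copies of (T1). Extend all these configurations, and each remaining vertex of $R\cap\Omega$, to disjoint loops at $p$ using vertices greater than $N$. Join the loops into one. Then Claim~\ref{cla:basic}(iv) gives~\eqref{eq:red}.

If $\lambda_i=1$, then~\eqref{eq:blue} follows in the same way from a blue matching and (T4). If $\lambda_i=1/2$, split each cluster in $X\cap[n]$ into two halves, discarding a vertex if necessary. K\"onig's theorem gives a blue matching of these halves into the clusters in $Y_i'$ which misses halves of total size at most $\|\cI_i\|-b_i$. Let a half $H$ be matched to $C$, and take subsets of $H$ and $C$ of size at least $\gamma|C|$. The blue density between them is at least $1/4$. By convexity, some $h$ vertices of the first subset have at least $5^{-h}\gamma|C|>(2h+1)N/\omega$ common blue neighbours in the second. So $2h+2$ of these neighbours lie in one blue $K_\omega$, and we have a copy of (T3). Removing such copies greedily, we cover all but $O(\gamma|C|)$ vertices of $H$. Adding the remaining vertices of $B_i\cap\Omega$ and forming one loop at $q_i$ proves~\eqref{eq:blue}.
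\end{proof}

We now list \emph{states} $(\cI_1,\cI_2,\cJ_1,\cJ_2)$, indexed by $k\in[K]$, each with a time $n_k$. The first state consists of the sets chosen for $n_1=N/L$. For each later multiple $n\le N$ of $\gamma N$, replace the four sets \emph{one at a time} by those chosen for $n$, and give the four resulting states time $n$. Each of the four maxima grows by at most $\gamma N$ from one time to the next. So~\eqref{eq:red} and~\eqref{eq:blue} hold for every state, with $n=n_k$.

Recall that $X\cap B_i=Y_i\cap R=\emptyset$. Therefore~\eqref{eq:blue} remains true if we delete both $X$ and $\|\cI_i\|$, and~\eqref{eq:red} remains true if we delete both $Y_i$ and $\|\cJ_i\|$ for one or both $i$. Adding suitable versions of these inequalities shows that every state satisfies
\begin{align}
r_1+r_2+b_1+b_2&\le(3c-1)n+O(\gamma N),\label{eq:s1}\\
\|\cI_i\|&\ge(1-2c)n+b_1+b_2-O(\gamma N),\label{eq:s2}\\
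\|\cJ_i\|&\ge(1-2c)n+r_1+r_2+b_{3-i}-O(\gamma N)&&\text{if }\lambda_i=1/2,\label{eq:s3}\\
\|\cJ_1\|&\ge(1-2c)n+r_1+r_2-O(\gamma N)&&\text{if }\lambda_1=1.\label{eq:s4}
\end{align}
Here we used, in turn, that $\N\sm[m_0]$ is covered by $R\cup B_1\cup B_2$, by $(B_i\cup X)\cup B_{3-i}$, by $(R\cup Y_i)\cup B_{3-i}$ and by $(R\cup Y_1)\cup V(E')$. The set $V(E')$ is bounded by Claim~\ref{cla:basic}(iv).

Take $\cI_i$ from state $k$ and $\cJ_i$ from state $l$. No edge of either colour joins $\cI_i\sm\Gamma(\cJ_i)$ to $\cJ_i\sm\Gamma_i(\cI_i)$, so one of these sets has at most $\gamma m$ clusters. Thus
\[r_i(l)\ge\|\cI_i(k)\|-\gamma N\qquad\text{or}\qquad b_i(k)/\lambda_i\ge\|\cJ_i(l)\|-\gamma N.\]
Let $r_k^-\le r_k^+$ be the numbers $r_1(k),r_2(k)$ in increasing order, and define $b_k^\pm$ likewise. Put $t_k=(1-2c)n_k-C_0\gamma N$ for a large absolute constant $C_0$. By \eqref{eq:s2}--\eqref{eq:s4}, for each $i\in\{1,2\}$ we have
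\[r_i(l)\ge U_k\qquad\text{or}\qquad2b_i(k)\ge W_l.\]
When $\lambda_i=1$, this uses $2(t_l+r_l^-+r_l^+)\ge W_l$. Properties (P3) and (P4) follow. Property (P1) holds because consecutive states differ in at most one set. Since $n_k\ge N/L$ and $\gamma$ is small, we have $t_k>0$, and (P2) follows from~\eqref{eq:s1} and the choice of $\eps$. Finally, $t_K/t_1\ge n_K/n_1=L$.
\end{proof}

\subsection{From profiles to recurrences}\label{sec:walk}
A profile may contain many small steps. We pick out its large steps, much as~\cite{CDLL} passes to the record values of a sequence, and show that they satisfy the system in the next lemma. When all $\chi_j$ are zero, this system is~\eqref{eq:geom} with inequalities in place of equations and $\eps$ in place of $\eps_0$.

\begin{lemma}\label{lem:rec}
For every $\eps\in(\eps_0,1)$ there is $J_0$ with the following property. Let $u_1,\dots,u_J$ and $w_1,\dots,w_J$ be positive reals, and let $\chi_j\in\{0,1\}$. If
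\begin{align}
u_j&\ge\bar w_j+\eps(\bar u_{j+1}+\bar w_{j+1})+\chi_{j+1}\,\eps(\bar u_{j+2}-\bar u_{j+1}),\label{eq:R1}\\
2w_j&\ge\bar u_j+\eps\bar u_{j+1}+(1-\chi_j)(w_{j-1}+\eps\bar w_j)\label{eq:R2}
\end{align}
for all $2\le j\le J-2$, then $J\le J_0$.
\end{lemma}

We postpone its proof and first deduce Lemma~\ref{lem:short}.

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Consider an $\eps$-profile with $t_K>2t_1/\eps$. The sequences $T,U,W$ are non-decreasing, and $r_1^+,b_1^+\le t_1/\eps$ by (P2). Call a pair $(k,l)$ \emph{balanced} if
\[U_k\le r_l^+\qquad\text{and}\qquad W_l\le2b_k^+.\]

There is a balanced pair with $k=1$ or $l=1$. Suppose first that $r_1^-<U_1$, and let $l$ be maximal with $r_l^-<U_1$. Then $W_l\le2b_1^+$ by (P4), so $l<K$ and $U_1\le r_{l+1}^-\le r_l^+$. If instead $r_1^-\ge U_1$, then $2b_1^-<W_1$. Let $k$ be maximal with $2b_k^-<W_1$. Then $U_k\le r_1^+$ by (P3), so $k<K$ and $W_1\le2b_{k+1}^-\le2b_k^+$.

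Starting from this pair, we walk through balanced pairs until a coordinate equals $K$. From $(k,l)$ we move to $(k+1,l)$ or $(k,l+1)$ if one of them is balanced. Otherwise $U_{k+1}>r_l^+$ and $W_{l+1}>2b_k^+$, and we \emph{leap} to $(k+1,l+1)$. In that case (P1) gives $r_{l+1}^-<U_{k+1}$ and $2b_{k+1}^-<W_{l+1}$, so the new pair is balanced by (P3) and (P4). The same two properties, applied to $(k+1,l)$ and $(k,l+1)$, show that at a leap
\begin{equation}\label{eq:leap}
2b_{k+1}^-\ge W_l\qquad\text{and}\qquad r_{l+1}^-\ge U_k.
\end{equation}
Moreover, $l\le k$ at a leap. Otherwise $b_l^-\ge W_l/2$, and the definition of $W_l$ gives $W_l>2r_l^+$, whichever term attains the minimum in $T_l$. This contradicts $W_l\le2b_k^+\le2U_k\le2r_l^+$.

The leaps cut the walk into \emph{runs}, numbered $1,\dots,J$. Let $(k_j,l_j)$ be the last pair of run $j$, and put $\sigma_j=t_{k_j}$ and $\pi_j=T_{l_j}$. The next claim shows that the small steps within a run gain nothing.

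\begin{claim}\label{cla:run}
Every pair $(k,l)$ of run $j$ satisfies
\[r_l^+\ge2\sigma_j+\pi_j+2b_k^-+r_l^-\qquad\text{and}\qquad b_k^+\ge\sigma_j+\pi_j+b_k^-+r_l^-.\]
\end{claim}
\begin{proof}
We use backward induction along the run. At the last pair, adding the two inequalities in the definition of a balanced pair gives the bound on $b_{k_j}^+$. It follows that
\begin{equation}\label{eq:last}
r_{l_j}^+\ge U_{k_j}\ge2\sigma_j+\pi_j+2b_{k_j}^-+r_{l_j}^-\quad\text{and}\quad W_{l_j}\ge2(\sigma_j+\pi_j+b_{k_j}^-+r_{l_j}^-).
\end{equation}

Let $(k,l)$ be an earlier pair. If $r_l^+\ge U_{k_j}$, then the first bound follows from~\eqref{eq:last}. Otherwise let $k'\in(k,k_j]$ be minimal with $U_{k'}>r_l^+$. The run contains a step from $(k'-1,l')$ to $(k',l')$ for some $l'\ge l$. By (P3) we have $2b_{k'}^-\ge r_l^+$, so induction gives $r_{l'}^+\ge2\sigma_j+\pi_j+r_l^+$. Hence
\[2r_l^+\ge2U_{k'-1}\ge2b_{k'-1}^++2b_k^-\ge W_{l'}+2b_k^-\ge2\sigma_j+\pi_j+r_l^++r_l^-+2b_k^-,\]
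which is the first bound.

If $2b_k^+\ge W_{l_j}$, then the second bound follows from~\eqref{eq:last}. Otherwise let $l'\in(l,l_j]$ be minimal with $W_{l'}>2b_k^+$. The run contains a step from $(k',l'-1)$ to $(k',l')$ for some $k'\ge k$. By (P4) we have $r_{l'}^-\ge b_k^+$, so induction gives $b_{k'}^+\ge\sigma_j+\pi_j+b_k^+$. Hence
\[2b_k^+\ge W_{l'-1}\ge r_{l'-1}^++r_l^-\ge U_{k'}+r_l^-\ge\sigma_j+\pi_j+b_k^++b_k^-+r_l^-.\qedhere\]
\end{proof}

Set $u_0=w_0=0$, and for $j\in[J]$ define
\[u_j=2\sigma_j+\pi_j+2w_{j-1}+u_{j-1},\qquad w_j=\sigma_j+\pi_j+w_{j-1}+u_{j-1}.\]
Equivalently,
\begin{equation}\label{eq:uw}
u_j=\sigma_j+\bar w_j\qquad\text{and}\qquad2w_j=\pi_j+\bar u_j.
\end{equation}
We claim that every pair $(k,l)$ of run $j$ satisfies
\begin{equation}\label{eq:levels}
r_l^-\ge u_{j-1},\qquad b_k^-\ge w_{j-1},\qquad r_l^+\ge u_j,\qquad b_k^+\ge w_j.
\end{equation}
The first two bounds are trivial for $j=1$, and they imply the last two by Claim~\ref{cla:run}. All four give $U_{k_j}\ge u_j$ and $W_{l_j}\ge2w_j$. By~\eqref{eq:leap}, the first two bounds then hold for run $j+1$. This proves~\eqref{eq:levels}.

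For $2\le j<J$, put $\chi_j=1$ if $l_j\le k_{j-1}$ and $\chi_j=0$ otherwise. We now combine~\eqref{eq:levels} with (P2), recalling that run $j+1$ starts at $(k_j+1,l_j+1)$. Let $j<J$. Since $l_j\le k_j$, we have $\sigma_j\ge\eps(\bar u_{j+1}+\bar w_{j+1})$. If $\chi_{j+1}=1$, this improves to $\sigma_j\ge\eps(\bar u_{j+2}+\bar w_{j+1})$. We also have $\pi_j\ge t_{l_j}\ge\eps\bar u_{j+1}$. If $\chi_j=0$, then $b_{l_j}^-\ge w_{j-1}$ and $b_{l_j}^+\ge w_j$, while $r_{l_j}^+\ge u_j\ge w_{j-1}$. So in that case $\pi_j\ge\eps(\bar u_{j+1}+\bar w_j)+w_{j-1}$.

Together with~\eqref{eq:uw}, these bounds give~\eqref{eq:R1} and~\eqref{eq:R2}. Thus $J\le J_0$. The first pair of the walk shows that $u_1\le2t_1/\eps$, because $u_1\le2w_1$. The last pair shows that $u_J\ge t_K$. Since $u_j\ge\sigma_j\ge\eps u_{j+1}$ for $1\le j<J$, we conclude that $t_K\le2\eps^{-J_0}t_1$.
\end{proof}

\subsection{Recurrences without positive solutions}\label{sec:rec}
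The argument in~\cite{CDLL} ends with a recurrence whose characteristic roots are non-real. Here $D$ plays the role of the characteristic polynomial. Because the switches $\chi_j$ can vary arbitrarily, we work with generating functions.

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Suppose that there are arbitrarily long solutions, and scale them so that $u_2=1$. We always have $u_j\ge\bar w_j+\eps u_{j+1}$ and $2w_j\ge\bar u_j$, so each fixed coordinate is bounded over all long solutions. A diagonal argument gives non-negative infinite sequences with $u_2=1$ which satisfy~\eqref{eq:R1} and~\eqref{eq:R2} for all $j\ge2$. For $j\ge2$, they satisfy
\begin{equation}\label{eq:growth}
w_j\le u_j\le2w_j,\qquad w_j\ge u_{j-1}+w_{j-1},\qquad u_j\ge u_{j-1}+2w_{j-1}.
\end{equation}

We first compare the two terms controlled by $\chi_j$. Put $g_j=w_{j-1}+\eps\bar w_j$ and $\kappa=0.12$. We claim that
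\begin{equation}\label{eq:kappa}
\eps(\bar u_{j+1}-\bar u_j)\ge\kappa g_j\qquad\text{for }j\ge3.
\end{equation}
Write $Q=\bar w_j$. By~\eqref{eq:growth} we have $w_j\ge2w_{j-1}$, so $g_j\le(\frac13+\eps)Q$. Also $(u_j,w_j)\ge(1,\frac23)Q$, and hence $(u_{j+1},w_{j+1})\ge(\frac73,\frac53)Q$ and $(u_{j+2},w_{j+2})\ge(\frac{17}3,4)Q$. Adding twice~\eqref{eq:R1} to~\eqref{eq:R2} gives
\[u_j-u_{j-1}\ge2w_{j-1}+\eps(3\bar u_{j+1}+2\bar w_{j+1}).\]
Summing this for $j$ and $j+1$, we obtain $\bar u_{j+1}-\bar u_j\ge(2+50\eps)Q$. As $\eps>1/64$, we have $\eps(2+50\eps)/(\frac13+\eps)>\frac3{67}\cdot\frac{89}{32}>\kappa$. This proves~\eqref{eq:kappa}.

Let $z_0$ be the radius of convergence of $\sum_ju_jz^j$. By~\eqref{eq:growth}, $z_0\le1/2$. From $\eps\bar u_{j+1}\le u_j-w_j\le u_j/2$ we get $z_0>0$ and $\eps(1+1/z_0)\le1/2$. Let $z_0/2\le z<z_0$ and $m\ge3$, and put $s=\eps(1+1/z)$, so that $s<1$. Define
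\[\hat u=\sum_{j\ge m}u_jz^j,\qquad\hat w=\sum_{j\ge m}w_jz^j,\qquad\hat g=\sum_{j\ge m}\chi_jg_jz^j.\]
Shifting the index in any of these sums creates boundary terms of size $O(u_mz^m)$. Here and below, the constants do not depend on $z$ or $m$. In particular, $\hat g=\theta z(1+s)\hat w+O(u_mz^m)$ for some $\theta\in[0,1]$. Multiply~\eqref{eq:R1} and~\eqref{eq:R2} by $z^j$, sum over $j\ge m$ and use~\eqref{eq:kappa}. This gives
\begin{align*}
(1-s)\hat u&\ge\big(1+z+s+\kappa\theta(1+s)\big)\hat w-O(u_mz^m),\\
\big(2-(1-\theta)z(1+s)\big)\hat w&\ge(1+z+s)\hat u-O(u_mz^m).
\end{align*}
Eliminating $\hat u$, we find that
\begin{equation}\label{eq:final}
\big((1-\theta)D(z,s)+\theta D_1(z,s)\big)\hat w\le O(u_mz^m),
\end{equation}
where $D_1(z,s)=(1+z+s)^2+\kappa(1+s)(1+z+s)-2(1-s)$.

Both $D(z,s)$ and $D_1(z,s)$ are positive for all $z\in(0,1/2]$ and $s=\eps(1+1/z)$. For $D$, this holds because $\eps>\varphi(z)$. For $D_1$, the AM--GM inequality gives $z+2s\ge2\eps+2\sqrt{2\eps}>0.384$ and $(z+s)^2\ge(\eps+2\sqrt\eps)^2>0.07$. Hence
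\[D_1(z,s)\ge\kappa-1+(2+\kappa)(z+2s)+(z+s)^2>-0.88+0.814+0.07>0.\]
By continuity, the coefficient of $\hat w$ in~\eqref{eq:final} is bounded away from zero for $z\in[z_0/2,z_0]$ and $\theta\in[0,1]$.

Since $\hat u\le2\hat w$, there is a constant $C>1$ such that $\sum_{j\ge m}u_jz^j\le Cu_mz^m$ for all $m\ge3$ and $z\in[z_0/2,z_0)$. So this tail shrinks to at most $1-1/C$ times its value whenever $m$ increases by one. It follows that $z_0\ge z/(1-1/C)$, which is false for $z$ close to $z_0$.
\end{proof}

\end{document}
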